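\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Ci}{{\mathcal C}^\infty}
\newcommand{\Cic}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\Cc}{{\mathcal C}_{\rm c}}
\newcommand{\Cpol}{{\mathcal C}^\infty_{\rm pol}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
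\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Bg}{{\mathfrak B}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Magnetic Weyl operators for arbitrary fields]{Continuity of magnetic Weyl operators\\ for arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the symbols whose magnetic Weyl quantization on a nilpotent Lie group, and in particular on $\RR^n$, is bounded uniformly in the magnetic field. The answer is a converse to the method of rotations. As applications we find the exact loss of derivatives caused by unbounded fields, and the exact growth of the norm of a real classical symbol with the strength of the field.
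\end{abstract}

\maketitle

\section{Introduction}

This paper brings together three subjects:
\begin{itemize}
\item[-] The magnetic Weyl calculus $\Op^A$, constructed on $\RR^n$ in \cite{MP04} and on nilpotent Lie groups in \cite{BB09}. It multiplies the kernel of an operator by $\exp(\ie\int_{[y,x]}A)$, where the 1-form $A$ is a magnetic potential.
\item[-] The method of rotations of Calder\'on and Zygmund \cite{CZ56}, which estimates an operator by writing it as an average of operators acting along lines.
\item[-] The theorems of Davies \cite{Da52} and Falconer \cite{Fa86}, by which the projections of a set can be prescribed independently in almost all directions. See \cite{CFMMT26} for a recent nonlinear version in the plane.
\end{itemize}

The $L^2$-continuity theorem of \cite{IMP07}, its later versions \cite{CHP18} and \cite{Th25}, and the $L^p$-theorems of \cite{NPT26} assume that the field $B=\de A$ is bounded along with its derivatives. I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB11} allowed potentials of polynomial growth, on any simply connected nilpotent Lie group, and gave sufficient conditions for boundedness in terms of modulation spaces. Those spaces are built from the magnetic Moyal product, so they vary with the potential. Whether a symbol as simple as $\xi_1\xi_2/(1+|\xi|^2)$ gives a bounded operator for all such potentials is left undecided. One is thus led to ask which symbols give bounded operators whatever the field may be.

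On a single line the potential can be removed by a gauge transformation. Hence every bound obtained by the method of rotations is independent of the field. We prove that, conversely, every bound which is independent of the field arises in this way. Our results, for a group $G$ of dimension $n\ge2$, are as follows.
\begin{itemize}
\item[-] For an arbitrary tempered symbol $a$, the number $\sup_A\Vert\Op^A(a)\Vert$ is finite if and only if $\Op^0(a)$ is the compression of a bounded operator that acts along lines. The least norm of such a dilation equals this supremum up to a factor of $9$, for every $G$ (Theorem~\ref{dilation}). There is also a necessary and sufficient condition on $L^p$ (Theorem~\ref{Lp}).
\item[-] A symbol $a(\xi)$ depending only on the momentum gives a bounded operator for every potential of polynomial growth if and only if it is an average of uniformly bounded functions of the form $r(\langle\xi,X\rangle)$. Otherwise boundedness fails for some potential whose derivatives grow as slowly as one wishes (Theorem~\ref{ridge}). This is what happens for $\xi_1\xi_2/(1+|\xi|^2)$.
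\item[-] On $\RR^n$, a classical symbol of order zero is bounded uniformly in the field if and only if the even part of its principal symbol does not depend on $\xi$. Otherwise the supremum of its norms over $|B|\le b$ grows like $\log b$, and for real symbols we compute the constant (Theorem~\ref{loglaw}, Corollary~\ref{parity}).
\item[-] The class $S^m_{\rho,0}$ consists of symbols bounded uniformly in the field if and only if $m<-n(1-\rho)/2$ (Corollary~\ref{hormander}).
\end{itemize}

The sections are arranged as follows:
\begin{itemize}
\item[\S 1.] Introduction.
\item[\S 2.] Magnetic phases on nilpotent Lie groups.
\item[\S 3.] Kernels bounded uniformly in the magnetic potential.
\item[\S 4.] Applications to symbol classes.
\end{itemize}

The main step is taken in Section~2. A potential is linear in the direction of motion, and this ties together its circulations along different lines. We show that the constraint disappears in the closed convex hull of the phase factors: there one may perform a separate gauge transformation for each direction (Theorem~\ref{hull}). Section~3 converts this into the dilation theorem by means of Grothendieck's inequality. Section~4 treats concrete symbols.

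\subsection*{Notation}
We write $\Sc'$ for tempered distributions and $\Cpol$ for the smooth functions each of whose derivatives has at most polynomial growth. The space $\Ci$ carries the topology of locally uniform convergence of all derivatives. The space $L^0$ of real measurable functions on a finite measure space carries that of convergence in measure. Sesquilinear forms such as $(\cdot\mid\cdot)$ are linear in the first variable. Always $1<p<\infty$ and $1/p+1/p'=1$.

\section{Magnetic phases on nilpotent Lie groups}

\begin{setting}\label{setting}
The following data are fixed from now on.
\begin{enumerate}
\item $G$ is a connected, simply connected, nilpotent Lie group of dimension $n\ge2$. Its Lie algebra $\gg$ carries a scalar product, with an orthonormal basis $e_1,\dots,e_n$, open unit ball $\BB$ and unit sphere $\Sph$. The surface measure on $\Sph$ is $\de X$, and $\PP=\Sph/\{\pm1\}$ is the space of one-dimensional subspaces of $\gg$. We write $\ee^X=\exp_GX$ and use the Haar measure that corresponds to the Lebesgue measure on $\gg$.
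\item We put $v(x,y)=\log(xy^{-1})$ and $D=\{(x,y)\in G\times G\mid x\ne y\}$. On $D$ we use the coordinates $(y,X,L)\in G\times\Sph\times(0,\infty)$ given by $x=\ee^{LX}y$, and we put $\omega(x,y)=\RR X\in\PP$.
\item A \emph{magnetic potential} is a real smooth 1-form $A$ on $G$. Its \emph{coefficients} $A(z,X)$ are its values at $z\in G$ on the right invariant vector fields determined by $X\in\gg$. With $v=v(x,y)$, we define smooth functions on $G\times G$ by
$$\Gamma_A(x,y)=\int_0^1A(\ee^{tv}y,v)\,\de t,\qquad \Lambda_A=\ee^{\ie\Gamma_A}.$$
\end{enumerate}
\end{setting}

\subsection*{The space of lines}
By a \emph{line} we mean a coset $\ee^{\RR X}y$ with $X\in\Sph$. The oriented lines correspond to the orbits of the flow
\begin{equation}\label{flow}
t\cdot(x,X)=(\ee^{tX}x,X)\quad\text{on }G\times\Sph.
\end{equation}

\begin{lemma}\label{param}
There is a smooth function $s\colon G\times\Sph\to\RR$ with $s(\ee^{tX}x,X)=s(x,X)+t$ and $s(x,-X)=-s(x,X)$.
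\end{lemma}

\begin{proof}
Let $u(z)=\ee^{-|\log z|^2}$ and
$$s(x,X)=-\int_\RR t\,u(\ee^{tX}x)\,\de t\Big/\int_\RR u(\ee^{tX}x)\,\de t.$$
The group law is polynomial, so $|t|\le C(1+|\log(\ee^{tX}x)|)^C$ locally uniformly in $x$, and the integrals converge with all their derivatives. Both identities follow by changing the variable $t$.
\end{proof}

\begin{notation}\label{lines}
The set $\Lc^+=s^{-1}(0)$ is a closed hypersurface in $G\times\Sph$. The map $q^+(x,X)=(\ee^{-s(x,X)X}x,X)$ is a submersion onto $\Lc^+$ whose fibers are the orbits of \eqref{flow}. It commutes with $X\mapsto-X$, hence induces a submersion
$$q\colon G\times\PP\to\Lc\subseteq G\times\PP,\qquad q(x,\omega)=(o(x,\omega),\omega),$$
where $\Lc=\Lc^+/\{\pm1\}$. We have $q(x,\omega)=q(y,\omega')$ exactly when $\omega=\omega'$ and $v(x,y)\in\omega$. For a magnetic potential $A$ put $h_A(x,\omega)=\Gamma_A(x,o(x,\omega))$. This function is smooth, and since circulations add along a line,
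\begin{equation}\label{gauge}
\Gamma_A(x,y)=h_A(x,\omega)-h_A(y,\omega)\quad\text{whenever }v(x,y)\in\omega.
\end{equation}
Functions on $G$ will be regarded as functions on $G\times\PP$, and the latter as even functions on $G\times\Sph$.
\end{notation}

\subsection*{Prescribed circulations}
We first work in the Euclidean space $\gg$. Lemma~\ref{sundial} below is an analogue for 1-forms of the prescribed projection theorem of \cite{Fa86}.

\begin{lemma}\label{dense}
If a closed linear subspace of $L^0(\Sph)$ contains the functions $X\mapsto1/(k\cdot X)$ for all $k\in\gg\setminus\{0\}$, then it contains every odd function.
\end{lemma}

\begin{proof}
Difference quotients with respect to $k$ converge almost everywhere. By induction, the subspace contains all the $k$-derivatives of $1/(k\cdot X)$. Taking $k=e_n$ we obtain all the functions $X_n^{-1}Q(X_1/X_n,\dots,X_{n-1}/X_n)$, where $Q$ is a polynomial. If $\beta$ is odd, then $X_n\beta(X)$ is a measurable function of the quotients $X_j/X_n$. By the theorems of Lusin and Weierstrass it is a limit in measure of polynomials in these quotients.
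\end{proof}

Let $\mathbb L=\{(X,w)\mid X\in\Sph,\ w\in X^\perp,\ |w|<1\}$, with the finite measure $\de w\,\de X$. The line $w+\RR X$ meets $\BB$ in a chord of length $\ell(w)=2(1-|w|^2)^{1/2}$. Let $\Omega_{\rm c}^1(\BB)$ be the space of real smooth 1-forms with compact support in $\BB$. For such a form $\alpha$ define
$$I\alpha(X,w)=\int_\RR\alpha_{w+tX}(X)\,\de t,\qquad
\Fc_\alpha(X)=\int_{X^\perp}\bigl(\ee^{\ie I\alpha(X,w)}-1\bigr)\de w.$$

\begin{lemma}\label{sundial}
For every odd $\beta\in L^0(\Sph)$, the function $\beta(X)\ell(w)$ belongs to the closure $\Wc$ of $\{I\alpha\mid\alpha\in\Omega^1_{\rm c}(\BB)\}$ in $L^0(\mathbb L)$.
\end{lemma}

\begin{proof}
The set $\Wc$ is a linear subspace. By dominated convergence it also contains $I\alpha$ when $\alpha$ is smooth on $\overline{\BB}$ and is extended by zero.

Fix $k\ne0$ and $\ep\in(0,1)$. Choose a real smooth 1-periodic function $\eta$ of mean zero which equals $1$ outside $[0,\ep]+\ZZ$. For $\lambda>0$ let
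$$\alpha_x(X)=\lambda\,\eta'(\lambda k\cdot x)\,(x\cdot X)\qquad(x\in\overline{\BB}).$$
The endpoints of the chord are $x_\pm=w\pm\frac12\ell(w)X$. If $k\cdot X\ne0$, an integration by parts gives
$$(k\cdot X)\,I\alpha(X,w)=\ell(w)\frac{\eta(\lambda k\cdot x_+)+\eta(\lambda k\cdot x_-)}{2}
-\int_{-\ell(w)/2}^{\ell(w)/2}\eta(\lambda k\cdot(w+tX))\,\de t.$$
The last integral tends to $0$ as $\lambda\to\infty$, because $\eta$ has mean zero. By rotation invariance each of the points $x_\pm$ is uniformly distributed on $\Sph$. Since $n\ge2$, the distribution of $k\cdot x_\pm$ is absolutely continuous, and so $\lambda k\cdot x_\pm$ becomes uniformly distributed modulo $1$. Thus the first term equals $\ell(w)$ outside a set of relative measure at most $2\ep+o(1)$. As $\ep$ is arbitrary, $\ell(w)/(k\cdot X)\in\Wc$. Now apply Lemma~\ref{dense}.
\end{proof}

\begin{lemma}\label{cone}
Let $\Kc$ be the closed convex cone in $\Ci(\Sph)$ generated by the functions $\Fc_\alpha$ with $\alpha\in\Omega^1_{\rm c}(\BB)$. Then $\ie\beta\in\Kc$ for every real odd $\beta\in\Ci(\Sph)$.
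\end{lemma}

\begin{proof}
By Lemma~\ref{sundial} and bounded convergence, for every $\ep>0$ the function
$$X\mapsto\ep^{-1}\int_{X^\perp\cap\BB}\bigl(\ee^{\ie\ep\beta(X)\ell(w)}-1\bigr)\de w$$
lies in the closure of $\Kc$ in $L^1(\Sph)$. As $\ep\to0$ it tends to $\ie\,{\rm vol}(\BB)\beta$, so $\ie\beta$ lies in that closure too. The cone $\Kc$ is rotation invariant. Hence, for a smooth function $\psi\ge0$ on ${\rm SO}(\gg)$, the operator $F\mapsto\int\psi(R)\,F\circ R\,\de R$ preserves $\Kc$. It is continuous from $L^1(\Sph)$ into $\Ci(\Sph)$, so it maps $\ie\beta$ into $\Kc$. It remains to let $\psi$ run through an approximate identity.
\end{proof}

\subsection*{The convex hull of the magnetic phases}
We now scatter small copies of a form $\alpha$ over $G$. The computation resembles Foldy's derivation \cite{Fo45} of the refractive index of a dilute medium, with $\Fc_\alpha$ as the forward scattering amplitude.

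\begin{lemma}\label{dilute}
Let $\alpha\in\Omega^1_{\rm c}(\BB)$ and $c\in\Cic(G)$. For $z\in G$ and $\delta>0$ let $A_{z,\delta}$ be the pull-back of $\alpha$ by $x\mapsto\delta^{-1}\log(xz^{-1})$, and put
$$\Psi_\delta=\delta^{1-n}\int_Gc(z)\,(\Lambda_{A_{z,\delta}}-1)\,\de z.$$
Then, as $\delta\to0$,
$$\Psi_\delta(\ee^{LX}y,y)\to\Fc_\alpha(X)\int_0^Lc(\ee^{tX}y)\,\de t\quad\text{in }\Ci(D).$$
\end{lemma}

\begin{proof}
There is $r>0$ such that, for every $X\in\Sph$, the map $(\sigma,w)\mapsto\ee^{-w}\ee^{\sigma X}$ is a diffeomorphism of $\RR\times\{w\in X^\perp\mid|w|<r\}$ onto an open subset of $G$. Indeed, near $(0,0)$ this follows from the inverse function theorem, uniformly in $X$. Right translations give the same conclusion near each $(\sigma,0)$. Finally, $\ee^{-w}\ee^{\sigma X}=\ee^{-w'}\ee^{\sigma'X}$ implies that $\ee^{(\sigma-\sigma')X}=\ee^w\ee^{-w'}$, so $\sigma-\sigma'$ is small and local injectivity applies.

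In these coordinates the Haar measure is $j(X,w)\,\de\sigma\,\de w$, with $j$ smooth and $j(X,0)=1$. There is also $M\ge1$ such that, for small $\delta$, the points of $\exp_G(\delta\BB)$ have coordinates satisfying $|\sigma|,|w|\le M\delta$.

If $\ee^{tX}y\in\supp A_{z,\delta}$, then $zy^{-1}\in\exp_G(\delta\BB)\ee^{tX}$. Therefore
$$z=\ee^{-\delta w}\ee^{\sigma X}y\quad\text{with}\quad w\in X^\perp,\ |w|\le M,\ |t-\sigma|\le M\delta.$$
For $z$ of this form and $t=\sigma+\delta\tau$ we have
$$\delta^{-1}\log(\ee^{tX}yz^{-1})=\delta^{-1}\log(\ee^{\delta\tau X}\ee^{\delta w})=:\gamma(\tau).$$
This is a polynomial in $(\delta,\tau,X,w)$, equal to $w+\tau X$ for $\delta=0$. Put $\Phi(\tau)=\int_{-M}^\tau\gamma^*\alpha$. Then $\Phi$ is smooth in all the variables up to $\delta=0$. It vanishes for $\tau\le-M$, it equals $\Phi(M)$ for $\tau\ge M$, and
$$\Gamma_{A_{z,\delta}}(\ee^{LX}y,y)=\Phi((L-\sigma)/\delta)-\Phi(-\sigma/\delta).$$
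Write $c_\sigma=c(\ee^{-\delta w}\ee^{\sigma X}y)$. If $L>2M\delta$, we split the integral over $\sigma$ at $M\delta$ and at $L-M\delta$ to obtain
$$\begin{aligned}
\Psi_\delta(\ee^{LX}y,y)=\int\limits_{w\in X^\perp,\,|w|\le M}j(X,\delta w)\Bigl[&(\ee^{\ie\Phi(M)}-1)\int_{M\delta}^{L-M\delta}c_\sigma\,\de\sigma\\
&+\delta\int_{-M}^M(\ee^{\ie\Phi(M)-\ie\Phi(-\tau)}-1)\,c_{\delta\tau}\,\de\tau\\
&+\delta\int_{-M}^M(\ee^{\ie\Phi(-\tau)}-1)\,c_{L+\delta\tau}\,\de\tau\Bigr]\de w.
\end{aligned}$$
Using local orthonormal frames of $X^\perp$, one sees that the right-hand side is a smooth function of $(\delta,y,X,L)$ up to $\delta=0$. For $\delta=0$ we have $\Phi(M)=I\alpha(X,w)$, which gives the asserted limit.
\end{proof}

\begin{theorem}\label{hull}
Let $\Mm$ be the closed convex hull in $\Ci(D)$ of the functions $\Lambda_A$, where $A$ runs over the compactly supported magnetic potentials. Then the following assertions hold:
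\begin{enumerate}
\item\label{hull1} If $\beta\in\Ci(G\times\Sph)$ is real and odd in the second variable, then the function $\exp\bigl(\ie\int_0^L\beta(\ee^{tX}y,X)\,\de t\bigr)$ belongs to $\Mm$.
\item\label{hull2} If $h\in\Ci(G\times\PP)$ is real, then the function
$$(x,y)\mapsto\exp\bigl(\ie h(x,\omega(x,y))-\ie h(y,\omega(x,y))\bigr)$$
belongs to $\Mm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Lambda_A\Lambda_{A'}=\Lambda_{A+A'}$, the set $\Mm$ is closed under products. Hence
$$\Nc=\{\Psi\in\Ci(D)\mid\ee^{t\Psi}\in\Mm\text{ for all }t\ge0\}$$
is a closed convex cone. It contains $\Lambda_A-1$ for compactly supported $A$, because
$$\ee^{t(\Lambda_A-1)}=\ee^{-t}\sum_{j\ge0}\frac{t^j}{j!}\Lambda_{jA}\quad\text{in }\Ci(D).$$
If $c\ge0$ in Lemma~\ref{dilute}, it follows that $\Psi_\delta\in\Nc$. Passing to the limit, we see that $F(X)\int_0^Lc(\ee^{tX}y)\,\de t$ belongs to $\Nc$ for $F=\Fc_\alpha$, and then for every $F\in\Kc$.

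By Lemma~\ref{cone} we may take $F=\pm\ie\beta_0$, for any real odd $\beta_0\in\Ci(\Sph)$. The real linear combinations of the functions $c(z)\beta_0(X)$, with $0\le c\in\Cic(G)$, are dense in the space of functions $\beta$ considered in \eqref{hull1}. This proves \eqref{hull1}. For \eqref{hull2}, take $\beta(z,X)=\frac{\de}{\de t}\big|_{t=0}h(\ee^{tX}z,\RR X)$.
\end{proof}

\section{Kernels bounded uniformly in the magnetic potential}

\begin{definition}\label{Np}
For a distribution $K$ on $G\times G$ put
$$\Vert K\Vert_p=\sup\{|\langle K,\bar g\otimes f\rangle|\mid f,g\in\Cic(G),\ \Vert f\Vert_p\le1,\ \Vert g\Vert_{p'}\le1\}\in[0,\infty].$$
This is the norm on $L^p(G)$ of the operator with kernel $K$. Further put
$$N_p(K)=\sup_A\Vert\Lambda_AK\Vert_p,$$
where $A$ runs over all magnetic potentials. It is enough to use compactly supported ones, since the segments joining the points of two compact sets lie in a compact set.
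\end{definition}

\subsection*{Balanced forms}
For $F\in\Cc(G\times\PP)$ let
$$[F]_p=\Bigl(\int_G\max_{\omega\in\PP}|F(x,\omega)|^p\,\de x\Bigr)^{1/p}$$
be the norm of $F$ in $L^p(G;{\mathcal C}(\PP))$.

\begin{definition}
A \emph{balanced extension} of $K$ is a sesquilinear form $\Bg$ on $\Cc(G\times\PP)$ with the following properties:
\begin{enumerate}
\item $|\Bg(F,H)|\le C[F]_p[H]_{p'}$ for some $C$. The least such $C$ is denoted by $\Vert\Bg\Vert_p$.
\item $\Bg(f,g)=\langle K,\bar g\otimes f\rangle$ for $f,g\in\Cic(G)$.
\item $\Bg((\phi\circ q)F,H)=\Bg(F,(\bar\phi\circ q)H)$ for $\phi\in\Cic(\Lc)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{hadamard}
Let $q\colon Z\to Y$ be any submersion. Let $\kappa$ be a distribution on $Z\times Z$ such that $(\phi(q(z))-\phi(q(z')))\kappa=0$ for every $\phi\in\Cic(Y)$. Then $\Phi\kappa=0$ for every smooth function $\Phi$ that vanishes on $\{q(z)=q(z')\}$.
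\end{lemma}

\begin{proof}
Clearly $\kappa$ vanishes outside that set. Near a point $(z_0,z_0')$ of the set, choose $\phi_j\in\Cic(Y)$ forming coordinates near $q(z_0)$. The functions $\phi_j(q(z))-\phi_j(q(z'))$ have independent differentials and locally define the set. By Taylor's formula, $\Phi$ is locally a combination of them with smooth coefficients.
\end{proof}

\begin{lemma}\label{offdiag}
Let $F,H\in\Cic(G\times\PP)$ have supports whose projections on $G$ are disjoint, and put
$$\Bg_0(F,H)=\bigl\langle K,\ \overline{H(x,\omega(x,y))}\,F(y,\omega(x,y))\bigr\rangle.$$
If $N_p(K)<\infty$, then $|\Bg_0(F,H)|\le N_p(K)[F]_p[H]_{p'}$.
\end{lemma}

\begin{proof}
Let $\ep>0$. Choose $0\le f\in\Cic(G)$ with $\Vert f\Vert_p\le[F]_p+\ep$ and $f>\max_\omega|F(\cdot,\omega)|$ on the projection of $\supp F$. Choose $g$ similarly for $H$ and $p'$, so that $\supp f\cap\supp g=\emptyset$. Then $F=fu$ with $u$ smooth and $|u|<1$. As in a familiar proof of the Russo--Dye theorem, the mean value property gives
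$$u=\frac1{2\pi}\int_0^{2\pi}\frac{\ee^{\ie t}+u}{1+\bar u\ee^{\ie t}}\,\de t=\frac1{2\pi}\int_0^{2\pi}\ee^{\ie h_t}\,\de t,
\qquad h_t=t+2\,{\rm Im}\log(1+u\ee^{-\ie t}).$$
In the same way $H$ is an average of functions $g\,\ee^{\ie h'_{t'}}$. For fixed $t,t'$ there is a real $h\in\Ci(G\times\PP)$ equal to $-h_t$ over $\supp f$ and to $-h'_{t'}$ over $\supp g$. By Theorem~\ref{hull}\eqref{hull2},
$$\Bg_0(f\ee^{\ie h_t},g\ee^{\ie h'_{t'}})=\langle K,\Lambda\cdot(g\otimes f)\rangle\quad\text{for some }\Lambda\in\Mm.$$
Since $g\otimes f$ has compact support in $D$, the right-hand side is continuous in $\Lambda\in\Ci(D)$. Its modulus is therefore at most $N_p(K)\Vert f\Vert_p\Vert g\Vert_{p'}$. Average over $t,t'$ and let $\ep\to0$.
\end{proof}

\begin{theorem}\label{Lp}
For every distribution $K$ on $G\times G$ the following assertions hold:
\begin{enumerate}
\item\label{Lp1} If $\Bg$ is a balanced extension of $K$, then
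$$\langle\Lambda_AK,\bar g\otimes f\rangle=\Bg(\ee^{-\ie h_A}f,\ee^{-\ie h_A}g)$$
for every magnetic potential $A$ and all $f,g\in\Cic(G)$. In particular, $N_p(K)\le\Vert\Bg\Vert_p$.
\item\label{Lp2} If $N_p(K)<\infty$, then $K$ has a balanced extension with $\Vert\Bg\Vert_p\le3N_p(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{Lp1} By the kernel theorem there is a distribution $\kappa$ on $(G\times\PP)^2$ with $\Bg(F,H)=\langle\kappa,\bar H\otimes F\rangle$ for test functions $F,H$. Its push-forward to $G\times G$ is $K$, and it satisfies the hypothesis of Lemma~\ref{hadamard}. By \eqref{gauge} and that lemma,
$$\Lambda_A(x,y)\,\kappa=\ee^{\ie h_A(x,\omega)-\ie h_A(y,\omega')}\,\kappa.$$
Apply both sides to $\bar g\otimes f$.

\eqref{Lp2} Put $N=N_p(K)$ and let $T$ be the operator on $L^p(G)$ with kernel $K$, so that $\Vert T\Vert\le N$. For disjoint open sets $U,V\subseteq G$, Lemma~\ref{offdiag} shows that $\Bg_0$ extends by continuity to $L^p(U;{\mathcal C}(\PP))\times L^{p'}(V;{\mathcal C}(\PP))$, with norm at most $N$. These extensions are compatible with enlarging $U$ and $V$. They equal $(Tf\mid g)$ on functions independent of $\omega$. They also have property (3) of a balanced extension, because $q(x,\omega(x,y))=q(y,\omega(x,y))$.

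Let $\mathcal Q_j$ consist of the images under $\exp_G$ of the open dyadic cubes of side $2^{-j}$, $j\ge1$. Fix $\omega_0\in\PP$, write $F^0=F(\cdot,\omega_0)$, and define for $F,H\in\Cc(G\times\PP)$
$$\Bg_j(F,H)=\sum_{Q\ne Q'}\Bg_0(1_QF,1_{Q'}H)+\sum_{Q}(T(1_QF^0)\mid1_QH^0),$$
where $Q,Q'\in\mathcal Q_j$. Only finitely many cubes contribute.

We estimate the first sum by the usual random splitting. Assign each of these cubes to $U$ or to $V$, independently and with probability $1/2$. The first sum equals $4\,{\mathbb E}\,\Bg_0(1_UF,1_VH)$, and by H\"older's inequality its modulus is at most
$$4N\,({\mathbb E}[1_UF]_p^p)^{1/p}({\mathbb E}[1_VH]_{p'}^{p'})^{1/p'}=2N[F]_p[H]_{p'}.$$
The modulus of the second sum is at most $N[F]_p[H]_{p'}$. Thus $\Vert\Bg_j\Vert_p\le3N$. Moreover $\Bg_j(f,g)=(Tf\mid g)$ for $f,g\in\Cic(G)$.

Let $\phi\in\Cic(\Lc)$. Only the second sum contributes to
$$\Bg_j((\phi\circ q)F,H)-\Bg_j(F,(\bar\phi\circ q)H),$$
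and in the term indexed by $Q$ we may subtract any constant from $(\phi\circ q)^0$. So this difference is bounded by $2N[F]_p[H]_{p'}$ times the largest oscillation of $(\phi\circ q)^0$ on a contributing cube. It therefore tends to $0$ as $j\to\infty$. The limit of $\Bg_j$ along a free ultrafilter is the required form.
\end{proof}

\subsection*{Dilations along lines}
We shall use two classical results.
\begin{itemize}
\item[-] \emph{Grothendieck's inequality} (see \cite[\S2]{Pi12}, and \cite{Ha87} for the constant). If $Z$ is compact and $\mathfrak b$ is a bounded sesquilinear form on ${\mathcal C}(Z)$, then for finite families
$$\sum_j|\mathfrak b(F_j,H_j)|\le\tfrac32\Vert\mathfrak b\Vert\,\Bigl\Vert\sum_j|F_j|^2\Bigr\Vert_\infty^{1/2}\Bigl\Vert\sum_j|H_j|^2\Bigr\Vert_\infty^{1/2}.$$
\item[-] \emph{The Mazur--Orlicz theorem} \cite{MO53}. Let $\mathfrak s$ be a sublinear functional on a real vector space. Suppose that vectors $v_i$ and real numbers $c_i$ satisfy $\sum t_ic_i\le\mathfrak s(\sum t_iv_i)$ for all finitely supported families $t_i\ge0$. Then some linear functional $\mathfrak l\le\mathfrak s$ satisfies $\mathfrak l(v_i)\ge c_i$ for all $i$.
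\end{itemize}
The passage from the first of these to a factorization through $L^2$ spaces follows the standard pattern described in \cite{Pi12}.

\begin{theorem}\label{dilation}
For a distribution $K$ on $G\times G$ the following assertions are equivalent:
\begin{enumerate}
\item\label{dil1} $N_2(K)<\infty$.
\item\label{dil2} There are a positive Radon measure $\nu$ on $G\times\Sph$, whose projection on $G$ is the Haar measure, and a bounded operator $\widetilde T$ on $L^2(\nu)$ such that:
\begin{itemize}
\item[-] $\widetilde T$ commutes with multiplication by every bounded Borel function invariant under the flow \eqref{flow};
\item[-] $K$ is the kernel of $J^*\widetilde TJ$, where $J\colon L^2(G)\to L^2(\nu)$ is the isometry $(Jf)(x,X)=f(x)$.
\end{itemize}
\end{enumerate}
In this case $\Lambda_AK$ is the kernel of $J^*\ee^{\ie h_A}\widetilde T\ee^{-\ie h_A}J$ for every magnetic potential $A$. Consequently $N_2(K)\le\Vert\widetilde T\Vert$. One can choose $\nu$ and $\widetilde T$ so that $\Vert\widetilde T\Vert\le9N_2(K)$.
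\end{theorem}

\begin{proof}
``\eqref{dil2}$\Rightarrow$\eqref{dil1}'' We have $\Vert F\Vert_{L^2(\nu)}\le[F]_2$, so $(F,H)\mapsto(\widetilde TF\mid H)$ is a balanced extension of $K$. Theorem~\ref{Lp}\eqref{Lp1} gives the formula for $\Lambda_AK$ and the bound.

``\eqref{dil1}$\Rightarrow$\eqref{dil2}'' We may assume $N=N_2(K)>0$. Let $\Bg$ be given by Theorem~\ref{Lp}\eqref{Lp2}. For real $\Phi\in\Cc(G\times\PP)$ put $\mathfrak s(\Phi)=\int_G\max_\omega\Phi(x,\omega)\,\de x$.

Take finitely many $F_j,H_j\in\Cc(G\times\PP)$, and let $0\le\chi\in\Cc(G)$ equal $1$ on the projections of their supports. For $\ep>0$ put
$$f=\max_\omega\Bigl(\sum|F_j|^2\Bigr)^{1/2}+\ep\chi,\qquad g=\max_\omega\Bigl(\sum|H_j|^2\Bigr)^{1/2}+\ep\chi.$$
On the commutative $C^*$-algebra of bounded continuous functions on $G\times\PP$, the form $(F,H)\mapsto\Bg(fF,gH)$ has norm at most $3N\Vert f\Vert_2\Vert g\Vert_2$. Apply Grothendieck's inequality to $F_j/f$ and $H_j/g$ and let $\ep\to0$. This yields
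$$2\sum|\Bg(F_j,H_j)|\le\tfrac92N\Bigl(\mathfrak s\bigl(\textstyle\sum|F_j|^2\bigr)+\mathfrak s\bigl(\textstyle\sum|H_j|^2\bigr)\Bigr).$$
By the Mazur--Orlicz theorem, applied to the pairs $(|F|^2,|H|^2)$, there are linear functionals $\nu_1,\nu_2\le\mathfrak s$ with
$$2|\Bg(F,H)|\le\tfrac92N\bigl(\nu_1(|F|^2)+\nu_2(|H|^2)\bigr).$$
The inequality $\nu_i\le\mathfrak s$ shows that $\nu_i$ is positive and that $\nu_i(f)=\int f\,\de x$ for real $f\in\Cc(G)$. So $\nu_0=(\nu_1+\nu_2)/2$ is a Radon measure on $G\times\PP$ which projects onto the Haar measure. Replacing $(F,H)$ by $(tF,H/t)$ and optimizing in $t$, we get
$$|\Bg(F,H)|\le9N\Vert F\Vert_{L^2(\nu_0)}\Vert H\Vert_{L^2(\nu_0)}.$$
Thus $\Bg$ is represented by an operator $\widetilde T$ on $L^2(\nu_0)$ of norm at most $9N$. It commutes with $\phi\circ q$ for $\phi\in\Cic(\Lc)$, hence for every bounded Borel function $\phi$ on $\Lc$.

Finally choose a Borel section $\omega\mapsto X(\omega)$ of $\Sph\to\PP$. Let $\nu$ be the image of $\nu_0$ under the injection $(x,\omega)\mapsto(x,X(\omega))$, which identifies $L^2(\nu)$ with $L^2(\nu_0)$. A Borel function invariant under \eqref{flow} pulls back to a Borel function constant on the fibers of $q$. That function equals $\phi\circ q$, where $\phi$ is its restriction to $\Lc$. This completes the proof.
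\end{proof}

\section{Applications to symbol classes}

Up to the conventions for the Fourier transform, the magnetic Weyl operator $\Op^A(a)$ of \cite{BB09} and \cite{BB11} with symbol $a\in\Sc'(\gg\times\gg^*)$ has the kernel $\Lambda_AK_a$, where
\begin{equation}\label{kernel}
K_a(x,y)=(2\pi)^{-n}\int_{\gg^*}\ee^{\ie\langle\xi,v\rangle}\,a\Bigl(\int_0^1\log(\ee^{tv}y)\,\de t,\ \xi\Bigr)\de\xi,\qquad v=v(x,y),
\end{equation}
in the sense of distributions; see \cite[Th.~4.4]{BB09}. For $G=\RR^n$ the first argument of $a$ is $(x+y)/2$, and this is the calculus of \cite{MP04}. We use the kernel $\Lambda_AK_a$ to define $\Op^A(a)$ on $\Cic(G)$ for every smooth $A$, and put
$$N_p(a)=N_p(K_a)=\sup_A\Vert\Op^A(a)\Vert_{L^p\to L^p}.$$
Theorems \ref{Lp} and \ref{dilation} describe all the symbols for which this number is finite. We now make the description explicit in several cases. We shall need the operators
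$$(W^A(Y)f)(x)=\Lambda_A(x,\ee^{-Y}x)f(\ee^{-Y}x)\qquad(Y\in\gg).$$
By \eqref{gauge}, for $X\in\Sph$ and $h=h_A(\cdot,\RR X)$ we have
\begin{equation}\label{conj}
W^A(tX)=\ee^{\ie h}W^0(tX)\ee^{-\ie h}.
\end{equation}
In particular, $t\mapsto W^A(tX)$ is a unitary one-parameter group.

\subsection*{Symbols depending only on the momentum}
For $a\in\Sc'(\gg^*)$ we have $K_a(x,y)=\check a(v(x,y))$, where $\check a$ is the inverse Fourier transform. Thus
\begin{equation}\label{coeff}
(\Op^A(a)f\mid g)=\bigl\langle\check a,(W^A(\cdot)f\mid g)\bigr\rangle\qquad(f,g\in\Cic(G)).
\end{equation}

\begin{definition}
Let $\Rc$ be the space of functions on $\gg^*$ that can be written almost everywhere as
\begin{equation}\label{ridge_eq}
a(\xi)=\int_\Sph r(X,\langle\xi,X\rangle)\,\de\mu(X),
\end{equation}
where $\mu$ is a probability measure on $\Sph$ and $r$ is a bounded Borel function on $\Sph\times\RR$. Let $\Vert a\Vert_\Rc$ be the infimum of $\sup|r|$ over all such representations, and put $\Vert a\Vert_\Rc=\infty$ if $a\notin\Rc$. Note that $\Rc$ does not depend on the Lie bracket of $\gg$.

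For $\phi\in\Cic(\gg)$ define $\widetilde\phi$ on $\Sph\times\RR$ and the norm $\Vert\phi\Vert_\flat$ by
$$\phi(tX)=\int_\RR\widetilde\phi(X,\tau)\ee^{-\ie t\tau}\,\de\tau,\qquad
\Vert\phi\Vert_\flat=\max_{X\in\Sph}\int_\RR|\widetilde\phi(X,\tau)|\,\de\tau.$$
\end{definition}

\begin{lemma}\label{duality}
For every $a\in\Sc'(\gg^*)$ we have
$$\Vert a\Vert_\Rc=\sup\{|\langle\check a,\phi\rangle|\mid\phi\in\Cic(\gg),\ \Vert\phi\Vert_\flat\le1\}.$$
\end{lemma}

\begin{proof}
Write $\phi(Y)=\int\psi(\xi)\ee^{-\ie\langle\xi,Y\rangle}\de\xi$. Then $\langle\check a,\phi\rangle=\langle a,\psi\rangle$, and $\widetilde\phi(X,\tau)\,\de\tau$ is the image of $\psi\,\de\xi$ under $\xi\mapsto\langle\xi,X\rangle$. Hence \eqref{ridge_eq} is equivalent to
\begin{equation}\label{slice}
\langle\check a,\phi\rangle=\iint r(X,\tau)\widetilde\phi(X,\tau)\,\de\tau\,\de\mu(X)\quad\text{for all }\phi\in\Cic(\gg).
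\end{equation}
So the supremum, say $C$, is at most $\Vert a\Vert_\Rc$. Conversely, let $0<C<\infty$. For suitable unimodular $\epsilon_j$,
$$\sum_j|\langle\check a,\phi_j\rangle|=\Bigl\langle\check a,\sum_j\epsilon_j\phi_j\Bigr\rangle\le C\max_{X}\sum_j\Vert\widetilde{\phi_j}(X,\cdot)\Vert_1.$$
The Mazur--Orlicz theorem, for the functional $\max$ on the real continuous functions on $\Sph$, gives a probability measure $\mu$ with $|\langle\check a,\phi\rangle|\le C\Vert\widetilde\phi\Vert_{L^1(\mu\otimes\de\tau)}$. The Hahn--Banach theorem then provides $r$ satisfying \eqref{slice} and $|r|\le C$.
\end{proof}

\begin{theorem}\label{ridge}
Let $\vartheta\colon G\to(0,\infty)$ be any continuous function that tends to infinity at infinity. For $a\in\Sc'(\gg^*)$ the following assertions are equivalent:
\begin{enumerate}
\item\label{r1} $\Op^A(a)$ is bounded on $L^2(G)$ whenever the coefficients of $A$ are in $\Cpol(G)$.
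\item\label{r2} $\Op^A(a)$ is bounded on $L^2(G)$ whenever the coefficients of $A$ and each of their right invariant derivatives are $O(\vartheta)$.
\item\label{r3} $N_2(a)<\infty$.
\item\label{r4} $a\in\Rc$.
\end{enumerate}
Moreover, $N_2(a)\le\Vert a\Vert_\Rc\le9N_2(a)$.
\end{theorem}

\begin{proof}
Clearly \eqref{r3} implies \eqref{r1} and \eqref{r2}.

``\eqref{r4}$\Rightarrow$\eqref{r3}'' For $f,g\in\Cic(G)$ the function $\phi=(W^A(\cdot)f\mid g)$ is in $\Cic(\gg)$, and $\Vert\phi\Vert_\flat\le\Vert f\Vert_2\Vert g\Vert_2$ by Stone's theorem. By \eqref{coeff} and Lemma~\ref{duality}, $N_2(a)\le\Vert a\Vert_\Rc$.

``\eqref{r3}$\Rightarrow$\eqref{r4}'' Take $\nu$ and $\widetilde T$ from Theorem~\ref{dilation}, with $\Vert\widetilde T\Vert\le9N_2(a)$, and let $\phi\in\Cic(\gg)$. If $q^+(x,X)=q^+(y,X')$, then $v(x,y)=(s(x,X)-s(y,X'))X$, so that
$$\phi(v(x,y))=\int_\RR\widetilde\phi(X,\tau)\,\ee^{-\ie\tau s(x,X)}\ee^{\ie\tau s(y,X')}\,\de\tau.$$
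The integral converges in $\Ci((G\times\Sph)^2)$. Apply Lemma~\ref{hadamard} to $q^+$ and to the distribution kernel of the form $(\widetilde T\cdot\mid\cdot)$. Writing $\widetilde\phi_\tau=\widetilde\phi(\cdot,\tau)$, we get for $f\in\Cic(G)$
$$\bigl\langle\check a,\phi\cdot(W^0(\cdot)f\mid f)\bigr\rangle
=\langle K_a,(\phi\circ v)(\bar f\otimes f)\rangle
=\int_\RR\bigl(\widetilde\phi_\tau\widetilde T\ee^{\ie\tau s}Jf\mid\ee^{\ie\tau s}Jf\bigr)\de\tau.$$
Since $\widetilde T$ commutes with $|\widetilde\phi_\tau|^{1/2}$, the modulus of the last expression is at most
$$\Vert\widetilde T\Vert\int_\RR\int|\widetilde\phi(X,\tau)|\,|f(x)|^2\,\de\nu(x,X)\,\de\tau\le\Vert\widetilde T\Vert\,\Vert\phi\Vert_\flat\Vert f\Vert_2^2.$$

The group $G$ is amenable. Hence there are compactly supported unit vectors in $L^2(G)$ whose diagonal coefficients in the left regular representation tend to $1$ locally uniformly. Convolving them on the left with a fixed probability density in $\Cic(G)$, we obtain $f_j\in\Cic(G)$ with $\Vert f_j\Vert_2\le1$ and $(W^0(\cdot)f_j\mid f_j)\to1$ in $\Ci(\gg)$. It follows that $|\langle\check a,\phi\rangle|\le9N_2(a)\Vert\phi\Vert_\flat$, and Lemma~\ref{duality} applies.

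``\eqref{r2}$\Rightarrow$\eqref{r3}'' Suppose $N_2(a)=\infty$. Choose compactly supported potentials $A_j$ and unit vectors $f_j,g_j\in\Cic(G)$ with $|(\Op^{A_j}(a)f_j\mid g_j)|\ge j$. Let $C_j$ be a compact set containing $\supp A_j$ and all the segments from $\supp f_j$ to $\supp g_j$. Choose $z_j\in G$ successively so that the sets $C_jz_j$ are disjoint and tend to infinity. We may also require that, on $C_jz_j$, the function $\vartheta$ exceed the suprema of the moduli of all right invariant derivatives of order $\le j$ of the coefficients of $A_j$, taken in the basis $e_1,\dots,e_n$. Then
$$A(x,X)=\sum_jA_j(xz_j^{-1},X)$$
satisfies the growth condition in \eqref{r2}. Since $K_a$ is invariant under simultaneous right translations,
$$(\Op^A(a)f_j(\cdot\,z_j^{-1})\mid g_j(\cdot\,z_j^{-1}))=(\Op^{A_j}(a)f_j\mid g_j).$$
So $\Op^A(a)$ is unbounded.

``\eqref{r1}$\Rightarrow$\eqref{r3}'' Use the preceding construction with $\vartheta(x)=1+|\log x|$. The coordinate derivatives are combinations of right invariant vector fields with polynomial coefficients, so the coefficients of $A$ are in $\Cpol(G)$.
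\end{proof}

\subsection*{Dependence on the strength of the field}
In this subsection $G=\RR^n$. As usual, $S^m_{\rho,0}$ is defined by the estimates $|\partial_x^\beta\partial_\xi^\gamma a|\le C_{\beta\gamma}(1+|\xi|)^{m-\rho|\gamma|}$. We call $a\in S^0_{1,0}$ \emph{classical} if there is a function $a_0$, homogeneous of degree zero in $\xi$, such that $a-a_0$ satisfies the estimates of $S^{-1}_{1,0}$ for $|\xi|\ge1$.

We recall some standard facts (\cite[Ch.~III]{St70}, \cite[Ch.~VI]{St93}). For $a\in S^0_{1,0}$ the operator $\Op^0(a)$ is bounded on $L^p$, and off the diagonal
\begin{equation}\label{CZ}
|K_a(x,y)|\le C|x-y|^{-n}(1+|x-y|)^{-1}.
\end{equation}
The kernel of a symbol in $S^{-1}_{1,0}$ is a function dominated by an integrable function of $x-y$. If $a$ is classical, the inverse Fourier transform of $a_0(x,\cdot)$ equals $\Omega(x,Y/|Y|)|Y|^{-n}$ for $Y\ne0$. Here $\Omega$ is bounded with all its derivatives, and $\int_\Sph\Omega(x,X)\,\de X=0$. For $x\ne y$, the difference
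\begin{equation}\label{principal}
K_a(x,y)-\Omega\Bigl(\frac{x+y}2,\frac{x-y}{|x-y|}\Bigr)|x-y|^{-n}1_{\{|x-y|<1\}}
\end{equation}
is dominated by an integrable function of $x-y$. Let $\Omega_{\rm e}$ and $\Omega_{\rm o}$ be the even and odd parts of $\Omega$ with respect to $X$. Then $\Omega_{\rm e}=0$ if and only if $a_0(x,\xi)+a_0(x,-\xi)$ is independent of $\xi$.

\begin{theorem}\label{loglaw}
For $b\ge2$ let $N_p(a;b)$ be the supremum of $\Vert\Op^A(a)\Vert_{L^p\to L^p}$ over the potentials with $\sup|\de A|\le b$. Then the following assertions hold:
\begin{enumerate}
\item\label{l1} If $a\in S^0_{1,0}$, then $N_p(a;b)\le C_{a,p}\log b$.
\item\label{l2} If $a$ is classical and $\Omega_{\rm e}=0$, then $N_p(a)<\infty$.
\item\label{l3} If $a$ is classical and real, then
$$\lim_{b\to\infty}\frac{N_2(a;b)}{\log b}=\frac14\,\sup_{x\in\RR^n}\int_\Sph|\Omega_{\rm e}(x,X)|\,\de X.$$
\end{enumerate}
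\end{theorem}

\begin{proof}
Put $\ep=b^{-1/2}$ and let $\sup|\de A|\le b$. The constants $C$ below are independent of $A$ and $b$, and $\equiv$ denotes equality up to an operator of norm at most $C$. The proof has five stages.

$1^\circ$ \emph{The neighborhood of the diagonal.} Let $\chi\in\Cic(2\BB)$ equal $1$ on $\BB$, and put $K_\ep=\chi((x-y)/\ep)K_a$. By Fourier inversion $K_\ep$ is a superposition of conjugates of $K_a$ by characters, of total mass independent of $\ep$. So $\Vert K_\ep\Vert_p\le C$.

On any ball of radius $3\ep$ the radial gauge gives $A=\de\varphi+A'$ with $|A'|\le C\ep b$. For $x,y$ in that ball,
$$|\Lambda_A(x,y)-\ee^{\ie\varphi(x)-\ie\varphi(y)}|\le C\ep b|x-y|.$$
The product of $K_a$ with a smooth function vanishing on the diagonal is locally integrable, because $(x_j-y_j)K_a$ has a symbol of order $-1$. By \eqref{CZ} and Schur's test, $\Lambda_AK_\ep$ has norm at most $C(1+\ep^2b)=2C$ on functions supported in the concentric ball of radius $\ep$. A partition of unity with bounded overlap gives $\Vert\Lambda_AK_\ep\Vert_p\le C$. By \eqref{CZ} again, $\Vert\Lambda_A(K_a-K_\ep)\Vert_p\le C\log b$. This proves \eqref{l1}.

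$2^\circ$ \emph{The odd part.} If $a$ is classical, stage $1^\circ$ and \eqref{principal} give $\Op^A(a)\equiv T_{\rm e}+T_{\rm o}$, where $T_{\rm e}$ has the kernel
$$\Lambda_A(x,y)\,\Omega_{\rm e}\Bigl(\frac{x+y}2,\frac{x-y}{|x-y|}\Bigr)|x-y|^{-n}1_{\{\ep<|x-y|<1\}}$$
and $T_{\rm o}$ is defined in the same way from $\Omega_{\rm o}$. Replacing $(x+y)/2$ by $x$ changes the kernel by $O(|x-y|^{1-n})$. Therefore
$$T_{\rm o}\equiv\frac12\int_\Sph\Omega_{\rm o}(\cdot,X)\int_{\ep<|t|<1}W^A(tX)\,\frac{\de t}t\,\de X.$$
By \eqref{conj}, the inner integral has the norm of a truncated Hilbert transform. So $T_{\rm o}\equiv0$. Since compactly supported potentials have bounded fields, \eqref{l2} follows.

$3^\circ$ \emph{The upper bound in \eqref{l3}.} Now $\Omega_{\rm e}$ is real. The functions $f_\pm=\max(\pm\Omega_{\rm e},0)^{1/2}$ are uniformly H\"older continuous of exponent $1/2$ in $x$, so
$$\Omega_{\rm e}(\tfrac{x+y}2,X)=f_+(x,X)f_+(y,X)-f_-(x,X)f_-(y,X)+O(|x-y|^{1/2}).$$
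With $V_X=\int_{\ep<|t|<1}W^A(tX)\,\de t/|t|$ we obtain
$$T_{\rm e}\equiv\frac12\int_\Sph\bigl(f_+(\cdot,X)V_Xf_+(\cdot,X)-f_-(\cdot,X)V_Xf_-(\cdot,X)\bigr)\de X.$$
For all real $\tau$ we have $-C\le2\int_\ep^1\cos(t\tau)\,\de t/t\le\log b$. By the spectral theorem, $-C\le V_X\le\log b$. Since $\int_\Sph f_\pm^2\,\de X=\frac12\int_\Sph|\Omega_{\rm e}|\,\de X$, we conclude that
$$\Vert T_{\rm e}\Vert\le\frac{\log b}4\,\sup_x\int_\Sph|\Omega_{\rm e}(x,X)|\,\de X+C.$$

$4^\circ$ \emph{Periodic potentials.} Let $A$ be a potential whose coefficients are real trigonometric polynomials of mean zero on $\TT^n=\RR^n/\ZZ^n$. For $X\in\Sph$ with rationally independent coordinates put
$$g_A(z,X)=\sum_{l\in\ZZ^n\setminus\{0\}}\frac{\widehat A(l)\cdot X}{2\pi\ie\,l\cdot X}\,\ee^{2\pi\ie l\cdot z},\qquad
M_A(X)=\int_{\TT^n}\ee^{\ie g_A(z,X)}\,\de z.$$
Then $g_A$ is real and $\Gamma_A(z+tX,z)=g_A(z+tX,X)-g_A(z,X)$. We claim that, for every measurable set $U=-U\subseteq\Sph$, the function $1_U$ is a limit in measure of functions $M_A$.

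Let $c(z)=c_0\cos2\pi z_1$, where $c_0$ is a zero of the Bessel function $J_0$, so that $\int\ee^{\ie c}\,\de z=0$. Let $\Wc$ be the closed linear subspace of those $\beta\in L^0(\Sph)$ for which $c(z)X_n\beta(X)$ is a limit of functions $g_A$ in $L^0(\TT^n\times\Sph)$. Take $k\in\ZZ^n\setminus\{0\}$ and a real trigonometric polynomial $\eta$ on $\TT$ of mean zero. For large integers $N$ the potential
$$A=Nc(z)\eta'(Nk\cdot z)\,\de z_n$$
has mean zero. Comparing the finitely many Fourier coefficients shows that, as $N\to\infty$,
$$g_A(z,X)-c(z)\eta(Nk\cdot z)\frac{X_n}{k\cdot X}\to0$$
uniformly in $z$, for almost every $X$. We can take $\eta$ arbitrarily close to $1$ in measure, namely $1$ minus a Fej\'er kernel, and $Nk\cdot z$ is uniformly distributed modulo $1$. So $1/(k\cdot X)\in\Wc$. By homogeneity and approximation this holds for every real $k\ne0$. Lemma~\ref{dense} now gives $X_n^{-1}1_{\Sph\setminus U}\in\Wc$. Thus $c(z)1_{\Sph\setminus U}(X)$ is a limit in measure of functions $g_A$, and the claim follows.

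$5^\circ$ \emph{The lower bound in \eqref{l3}.} Fix $A$ as in stage $4^\circ$. Put $b_0=1+\sup|\de A|$ and $\lambda=(b/b_0)^{1/2}$. The field of the potential $\lambda A(\lambda\,\cdot)$ is bounded by $b$; let $T_{\rm e}$ refer to this potential. Let $f\in\Cic(\RR^n)$ be real with $\Vert f\Vert_2=1$, and write $u_X=\ee^{\ie g_A(\cdot,X)}$. In polar coordinates $x=y+tX$ we may replace $\Omega_{\rm e}(y+tX/2,X)f(y+tX)$ by its value at $t=0$, with a bounded total error. Hence
$$(T_{\rm e}f\mid f)=\int_\Sph\int_{\RR^n}f(y)^2\,\Omega_{\rm e}(y,X)\,\overline{u_X(\lambda y)}\int_{b_0^{-1/2}}^\lambda u_X(\lambda y+tX)\,\frac{\de t}t\,\de y\,\de X+O(1).$$

For almost every $X$, the inner integral is $(M_A(X)+o(1))\log\lambda$ uniformly in $y$. Indeed, $u_X$ is a uniform limit of trigonometric polynomials, and the corresponding integral of each nonconstant character stays bounded. Also $u_X(\lambda\,\cdot)\to M_A(X)$ in the weak$^*$ topology of $L^\infty$. By dominated convergence,
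$$\liminf_{b\to\infty}\frac{N_2(a;b)}{\log b}\ge\frac12\int_\Sph\int_{\RR^n}f(y)^2\,\Omega_{\rm e}(y,X)\,|M_A(X)|^2\,\de y\,\de X.$$
Let $f^2$ concentrate at a point $x$, and apply stage $4^\circ$ to $U=\{X\mid\Omega_{\rm e}(x,X)>0\}$. The right-hand side then approaches $\frac14\int_\Sph|\Omega_{\rm e}(x,X)|\,\de X$, which finishes the proof.
\end{proof}

\begin{corollary}\label{parity}
For a classical symbol $a$ on $\RR^n\times\RR^n$ and any $p\in(1,\infty)$, we have $N_p(a)<\infty$ if and only if $a_0(x,\xi)+a_0(x,-\xi)$ is independent of $\xi$. In the opposite case $N_p(a;b)$ is comparable to $\log b$ for large $b$.
\end{corollary}

\begin{proof}
By Theorem~\ref{loglaw}\eqref{l2} we may discard the odd part of $a$ and assume that $a$ is even in $\xi$. The transpose of $\Op^A(a)$ is then $\Op^{-A}(a)$. So $N_p(a;b)=N_{p'}(a;b)$, and $N_2(a;b)\le N_p(a;b)$ by interpolation. Since $\Op^A(\bar a)=\Op^A(a)^*$, it remains to apply Theorem~\ref{loglaw} to the real and imaginary parts of $a$.
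\end{proof}

\begin{example}\label{example}
The symbol $a(\xi)=\xi_1\xi_2/(1+|\xi|^2)$ has $N_2(a)=\infty$ on $\RR^n$, hence $a\notin\Rc$. By Theorem~\ref{ridge}, on every group $G$ as in Setting~\ref{setting} it gives an unbounded operator for some potential of arbitrarily slow growth. On $\RR^2$ we have $\Omega(X)=-X_1X_2/\pi$, and so $N_2(a;b)\sim(2\pi)^{-1}\log b$. In contrast, the odd symbol $\xi_1(1+|\xi|^2)^{-1/2}$ belongs to $\Rc$.
\end{example}

\subsection*{H\"ormander classes}
Let $S^m_\rho(\gg^*)$ be the Fr\'echet space of symbols in $S^m_{\rho,0}$ that depend only on $\xi$.

\begin{corollary}\label{hormander}
Let $0\le\rho\le1$, $m\in\RR$ and $1<p<\infty$. The following assertions are equivalent:
\begin{enumerate}
\item\label{h1} $m<-n(1-\rho)/2$.
\item\label{h2} $\Op^A(a)$ is bounded on $L^2(G)$ for every $a\in S^m_\rho(\gg^*)$ and every potential $A$ with coefficients in $\Cpol(G)$.
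\item\label{h3} On $\RR^n$ we have $N_p(a)<\infty$ for every $a\in S^m_{\rho,0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{ridge}, assertion \eqref{h2} means that $S^m_\rho(\gg^*)\subseteq\Rc$, so we may assume $G=\RR^n$.

``\eqref{h1}$\Rightarrow$\eqref{h3}'' Let $a_\lambda$ be the dyadic piece of $a\in S^m_\rho(\gg^*)$ at frequency $\lambda\ge1$. Plancherel's theorem gives $\Vert(1+\lambda^\rho|Y|)^M\check a_\lambda\Vert_2\le C_M\lambda^{m+n/2}$ for every $M$. By the Cauchy--Schwarz inequality,
$$\Vert(1+|Y|)^{n+1}\check a_\lambda\Vert_1\le C\lambda^{m+n(1-\rho)/2},$$
and these bounds are summable. For $a\in S^m_{\rho,0}$ apply this to the $x$-derivatives of $a$ and use the Sobolev embedding in $x$. One gets
$$\int(1+|Y|)^{n+1}\sup_{z\in Q}|\check a(z,Y)|\,\de Y\le C$$
uniformly over unit cubes $Q$. Summing over the lattice cubes that contain $(x+y)/2$ shows that $|K_a|$ satisfies Schur's test.

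``\eqref{h3}$\Rightarrow$\eqref{h2}'' For a symbol depending only on $\xi$, the substitution $(x,y)\mapsto(-y,-x)$ preserves $K_a$ and the set of functions $\Lambda_A$. Hence $N_{p'}(a)=N_p(a)$, and $N_2(a)\le N_p(a)$ by interpolation.

``\eqref{h2}$\Rightarrow$\eqref{h1}'' It suffices to exclude $m=-n(1-\rho)/2$. The case $\rho=1$ is Example~\ref{example}, so let $\rho<1$. If $S^m_\rho(\gg^*)\subseteq\Rc$, then $\Vert\cdot\Vert_\Rc$ is bounded on the bounded subsets of $S^m_\rho(\gg^*)$, by Lemma~\ref{duality} and the Banach--Steinhaus theorem. We show that this is not so.

The function
$$\psi(Y)=\frac{Y_1}{Y_n}+\frac12\sum_{1<i<n}\Bigl(\frac{Y_i}{Y_n}\Bigr)^2$$
is homogeneous of degree zero. At $e_n$ its gradient is $e_1$ and its Hessian is nondegenerate. Let $\chi_0\ge0$ be a nonzero test function supported in a sufficiently small ball around $e_n$. Put $\lambda_j=2^j$ and $R_j=\lambda_j^{1-\rho}$, and define $a_j$ by
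$$\check a_j(Y)=\lambda_j^{n\rho}\chi_0(\lambda_j^\rho Y)\ee^{\ie R_j\psi(Y)},\quad\text{that is,}\quad
a_j(\xi)=\int\chi_0(Y)\ee^{\ie R_j\psi(Y)-\ie\lambda_j^{-\rho}\xi\cdot Y}\de Y.$$
Stationary phase gives $|\partial^\gamma a_j|\le C_\gamma\lambda_j^{-\rho|\gamma|}R_j^{-n/2}=C_\gamma\lambda_j^{m-\rho|\gamma|}$. If $|\xi|\notin[\lambda_j/4,4\lambda_j]$, the gradient of the phase has length at least $c\lambda_j^{-\rho}(\lambda_j+|\xi|)\ge c(\lambda_j+|\xi|)^{1-\rho}$. Integration by parts then shows that $\partial^\gamma a_j(\xi)$ is $O((\lambda_j+|\xi|)^{-M})$ for every $M$. Hence the sums $a=\sum_{j=1}^N\epsilon_ja_j$, with $N\ge1$ and $\epsilon_j=\pm1$, form a bounded subset of $S^m_\rho(\gg^*)$.

Fix an even $\chi\in\Cic(\RR)$ equal to $1$ on $[-2,2]$. For an even $u\in\Ci(\Sph)$ with $|u|\le1$, put
$$\phi(Y)=u(Y/|Y|)\bigl(\chi(|Y|)-\chi(|Y|/\delta)\bigr).$$
The norm $\Vert\phi\Vert_\flat$ is bounded independently of $u$ and $\delta>0$. For small $\delta$,
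$$\langle\check a,\phi\rangle=\int\chi_0(Y)\,u(Y/|Y|)\sum_{j=1}^N\epsilon_j\ee^{\ie R_j\psi(Y)}\,\de Y.$$
Taking the supremum over $u$ gives $\Vert a\Vert_\Rc\ge c\int\chi_0\,|\sum_j\epsilon_j\ee^{\ie R_j\psi}|\,\de Y$. By Khintchine's inequality the mean of the right-hand side over the signs is at least $c'\sqrt N$, a contradiction.
\end{proof}

\begin{remark}
We end by comparing these results with earlier ones.
\begin{enumerate}
\item For fields bounded with all their derivatives, $S^0_{0,0}$ gives bounded operators on $L^2(\RR^n)$ by \cite[Th.~3.1]{IMP07}. Theorem~\ref{ridge} and Corollary~\ref{hormander} show that boundedness of the field and its derivatives cannot be relaxed to any bound $O(\vartheta)$ with $\vartheta\to\infty$. The critical order then drops from $0$ to $-n/2$. Likewise, for some of the potentials admitted in \cite{BB11}, no sufficient condition for boundedness can cover the symbol $\xi_1\xi_2/(1+|\xi|^2)$.
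\item The $L^p$ estimate of \cite{NPT26} is polynomial in the suprema of $B$ and of finitely many of its derivatives. For the class $S^0_{1,0}$, Theorem~\ref{loglaw} replaces this by the logarithm of $\sup|B|$, and shows that the logarithm is optimal.
\item If $A$ is a polynomial on $\RR^n$, then so is $\Gamma_A$. By the theorem of Ricci and Stein \cite{RS87}, Calder\'on--Zygmund convolution kernels then give operators whose norms are bounded in terms of the degree of $A$. The potentials in Example~\ref{example} therefore cannot be polynomial when $G=\RR^n$.
\item For bounded self-adjoint operators $P_1,\dots,P_n$ and $\check a\in L^1$, consider Anderson's Weyl calculus $a(P)=\int\check a(Y)\ee^{-\ie Y\cdot P}\de Y$ of \cite{An69}. As stressed in \cite{SW18}, it agrees with the spectral calculus on functions of a single linear form. Apply Lemma~\ref{duality} to $\chi(\delta Y)(\ee^{-\ie Y\cdot P}f\mid g)$, where $\chi$ is a positive definite test function with $\chi(0)=1$, and let $\delta\to0$. This gives $\Vert a(P)\Vert\le\Vert a\Vert_\Rc\le9N_2(a)$. So, up to the factor $9$, magnetic momenta are extremal among all such tuples.
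\item For symbols that depend on $x$, Theorems \ref{Lp} and \ref{dilation} characterize boundedness which is \emph{uniform} in $A$. This is stronger than boundedness for each separate $A$. The two notions coincide for symbols depending only on the momentum, by Theorem~\ref{ridge}.
\end{enumerate}
\end{remark}

\end{document}
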